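\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathscr E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{\bf Sharp Wasserstein Convergence Rates for Empirical Measures of Killed Diffusion Processes in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be any connected open subset of a closed $d$-dimensional Riemannian manifold, for instance any bounded domain of $\R^d$. Let $\mu_t$ be the empirical measure of a symmetric diffusion killed at its exit time $\tau$ from $D$, and let $\mu_0$ be the quasi-ergodic distribution. With no assumption on $\partial D$, and for every initial distribution charging $D$, we prove that
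$$\E\big[\W_p(\mu_t,\mu_0)\,\big|\,t<\tau\big]\asymp\|\ell_t\|_{L^p(\mu_0)},\qquad \ell_t(x):=\inf\{r>0:\ t\mu_0(B(x,r))\ge r^2\},$$
for all $p\in[1,\infty)$ if $d\ge6$, and for $p<6$ if $d=5$. Consequently, when $d\ge5$, the rate $t^{-1/(d-2)}$ holds in all domains if and only if $p\le d-2$. In a smooth domain it persists for $p<3(d-2)/2$, acquires a logarithm at this value, and becomes $t^{-(p+3)/(pd)}$ beyond it. We also find the rate in $\W_2$ for every domain in every dimension. The main tool is a nonlinear Hardy inequality for Kantorovich potentials.
\end{abstract}

\section{Introduction}

Fix a closed connected Riemannian manifold $M$ of dimension $d$, with distance $\rho$ and open balls $B(x,r)$. For $p\in[1,\infty)$ and probability measures $\nu_1,\nu_2$ on $M$, put
$$\W_p(\nu_1,\nu_2):=\inf_\pi\bigg(\int_{M\times M}\rho(x,y)^p\,\pi(\dd x,\dd y)\bigg)^{1/p},$$
where $\pi$ runs over the couplings of $\nu_1$ and $\nu_2$. Take $V\in C^2(M)$, normalized so that $\mu(\dd x):=\e^{V(x)}\dd x$ has mass one, and let $X_t$ be the diffusion with generator $L:=\Delta+\nabla V$.

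Let $D\subset M$ be a nonempty connected open set. \emph{Nothing else is assumed about $D$.} This covers every bounded domain of $\R^d$, placed in a large flat torus. It also covers every compact connected manifold with smooth boundary: after an extension to a closed manifold, the intrinsic and the ambient distances are equivalent. Set
$$\tau:=\inf\{t\ge0:X_t\notin D\},\qquad \mu_t:=\frac1t\int_0^t\delta_{X_s}\dd s .$$
Let $\mathscr P_0$ be the set of probability measures $\nu$ with $\nu(D)>0$. For $\nu\in\mathscr P_0$, write $\PP_t^\nu:=\PP^\nu(\,\cdot\mid t<\tau)$ for the conditional law of the process started from $\nu$, and $\E_t^\nu$ for the corresponding expectation.

The operator $-L$ with form domain $H_0^1(D)$ has eigenvalues $\lambda_0<\lambda_1\le\cdots$ and an orthonormal basis of eigenfunctions $\phi_m$ in $L^2(D,\mu)$. We take $\phi_0>0$ in $D$ and extend it by zero. Under $\PP_t^\nu$, the measure $\mu_t$ approaches the quasi-ergodic distribution
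$$\mu_0:=\phi_0^2\,\mu .$$
The problem is to find the speed.

For smooth $\partial D$ and $p=2$ much is known. Wang \cite{W21} studied the conditional mean $\E_t^\nu\mu_t$. Wang and Wu \cite{WW26} recently gave a two-sided formula for its $\W_2$-distance to $\mu_0$, valid for all $\nu\in\mathscr P_0$; that formula is the starting point of the present paper. For the random measure itself, \cite[Theorem 1.1]{W23} shows that $\E_t^\nu[\W_2(\mu_t,\mu_0)^2]$ has order $t^{-1}$ if $d\le3$, at most $t^{-1}\log t$ if $d=4$, and $t^{-2/(d-2)}$ if $d\ge5$. These proofs use intrinsic ultracontractivity, which can fail in a bounded domain \cite{DS}.

Without killing, Wang, Wu and Zhu \cite{WWZ} showed that the rate in $\W_p$ is the same for all finite $p$; see also \cite{WZ,TWZ,MT}. Their argument needs a Nash inequality and $L^p$ bounds for the Riesz transform. For the weight $\phi_0^2$, the Nash dimension is $d+2$ rather than $d$ even in a smooth domain, and in a rough domain no Nash inequality need hold. For independent samples, the dyadic method of \cite{DSS,FG} gives the optimal rate for $p<d/2$. Larger exponents require structural assumptions on the density, as discussed in \cite{HGT}.

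We give a two-sided formula for the random measure, in an arbitrary domain and for arbitrary $p$. Define
\begin{equation}\label{ell}
\ell_t(x):=\inf\big\{r>0:\ t\mu_0(B(x,r))\ge r^2\big\},\qquad \rho_t(x):=\min_{s\le t}\rho(x,X_s).
\end{equation}
Since $\mu_t$ is carried by the path, we always have $\W_p(\mu_t,\mu_0)\ge\|\rho_t\|_{L^p(\mu_0)}$. This is the usual bound by the quantization error \cite{GL}. Our main result says that it is sharp, and evaluates it.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant may depend on $M,V,D,p,\nu$, but never on $t$.

\begin{thm}\label{T1}
Let $d\ge5$ and $p\in[1,\infty)$. If $d=5$, assume that $p<6$ or that $\partial D$ is smooth. Then for every $\nu\in\mathscr P_0$ and all large $t$,
$$\E_t^\nu\big[\W_p(\mu_t,\mu_0)\big]\asymp\E_t^\nu\big[\|\rho_t\|_{L^p(\mu_0)}\big]\asymp\|\ell_t\|_{L^p(\mu_0)} .$$
\end{thm}

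In contrast to the case without killing, the rate depends on $p$ and on the boundary. The next result describes this dependence.

\begin{cor}\label{C1}
Let $d\ge5$, $\nu\in\mathscr P_0$, and $\varepsilon_p(t):=\E_t^\nu[\W_p(\mu_t,\mu_0)]$.
\begin{enumerate}
\item[$(1)$] If $p\le d-2$, then $\varepsilon_p(t)\asymp t^{-1/(d-2)}$ in every domain. More generally, under the assumptions of Theorem $\ref{T1}$, this rate holds if and only if
$$\int_D\phi_0^{\,2-\frac{2p}{d-2}}\,\dd\mu<\infty .$$
\item[$(2)$] If $p>d-2$, then $\varepsilon_p(t)\lesssim t^{-1/p}$ in every domain. The exponent is optimal: for Brownian motion in the cusp $\{(x_1,x')\in\R^d:0<x_1<1,\ |x'|<x_1^2\}$, we have $\varepsilon_p(t)\gtrsim t^{-1/p}(\log t)^{-2-4/p}$ along a sequence $t\to\infty$.
\item[$(3)$] If $\partial D$ is smooth and nonempty, then with $p_*:=\frac32(d-2)$,
$$\varepsilon_p(t)\asymp\begin{cases}t^{-\frac1{d-2}},&p<p_*,\\ t^{-\frac1{d-2}}(\log t)^{\frac1p},&p=p_*,\\ t^{-\frac{p+3}{pd}},&p>p_*.\end{cases}$$
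\end{enumerate}
\end{cor}

For the quadratic distance we treat all dimensions, and the rate does not depend on the domain.

\begin{thm}\label{T2}
For every $d\ge1$, every $D$, every $\nu\in\mathscr P_0$ and all large $t$,
$$\E_t^\nu\big[\W_2(\mu_t,\mu_0)\big]\asymp\begin{cases}t^{-1/2},&d\le3,\\ t^{-1/2}\sqrt{\log t},&d=4,\\ t^{-1/(d-2)},&d\ge5.\end{cases}$$
\end{thm}

When $d=4$ we have $\|\ell_t\|_{L^2(\mu_0)}\asymp t^{-1/2}$, by \eqref{ellb} below. So Theorem \ref{T1} does not extend to dimension four.

The transport estimate behind Theorem \ref{T1} uses a single property of $u=\phi_0$, the quadratic Hardy--Poincar\'e inequality
\begin{equation}\label{H}
\int_MG^2\big(|\nabla u|^2+u^2\big)\dd\mu\lesssim\mu_0(|\nabla G|^2)+\mu_0(G)^2,\qquad G\ \text{Lipschitz on }M,
\end{equation}
where $\mu_0=u^2\mu$ and $\mu_0(G):=\int G\,\dd\mu_0$. We need neither a doubling property of $\mu_0$ nor an $L^q(\mu_0)$-Poincar\'e inequality with $q<2$, although $q=p/(p-1)$ is the exponent dual to $\W_p$. The same estimate applies to the random matching problem.

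\begin{thm}\label{T3}
Let $\mu_0=u^2\mu$ be any probability measure such that $0\le u\in H^1(M)$ satisfies $\eqref{H}$. Let $p\ge2$, and assume $d\ge4$, or $d=3$ and $p<6$. If $\hat\mu_N$ is the empirical measure of $N\ge2$ independent samples from $\mu_0$, then, with constants independent of $N$,
$$\E\big[\W_p(\hat\mu_N,\mu_0)^p\big]\asymp\int_M\big(\inf\{r>0:N\mu_0(B(x,r))\ge1\}\big)^p\,\mu_0(\dd x).$$
\end{thm}

We do not know whether Theorem \ref{T1} holds for rough domains when $d=5$ and $p\ge6$. We do not treat $p\ne2$ when $d\le4$, and we do not identify limiting constants.

\section{Some preparations}

Write $u:=\phi_0$ and $\gamma:=\lambda_1-\lambda_0$, and fix $r_0>\operatorname{diam}M$. The Dirichlet heat kernel $p_s^D$, taken with respect to $\mu$, is dominated by the heat kernel of $M$. Hence $u$ is bounded, and the eigenfunction expansion gives
\begin{equation}\label{hk}
p_s^D(x,y)\lesssim s^{-d/2}\quad(s\le1),\qquad \e^{\lambda_0s}p_s^D(x,y)\le u(x)u(y)+C\e^{-\gamma s}\quad(s\ge1).
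\end{equation}
Let $\Q$ be the law of the stationary ground state diffusion. On $\sigma(X_r:r\le s)$ it is given by
\begin{equation}\label{Q}
\dd\Q=\e^{\lambda_0s}u(X_0)u(X_s)1_{\{s<\tau\}}\,\dd\PP^\mu .
\end{equation}
This process stays in $D$ and is reversible with respect to $\mu_0$. We denote its semigroup by $P_s^0$. Its Dirichlet form is
$$\EE(g):=\mu(|\nabla(ug)|^2)-\lambda_0\mu(u^2g^2),\qquad \mathscr D(\EE):=\{g:ug\in H_0^1(D)\}.$$
By the spectral gap,
\begin{equation}\label{gap}
\|ug\|_{H^1(M)}^2\lesssim\EE(g),\qquad g\in\mathscr D(\EE),\quad \mu_0(g)=0 .
\end{equation}

\begin{lem}\label{L1}
Every Lipschitz function $G$ belongs to $\mathscr D(\EE)$, with $\EE(G)=\mu_0(|\nabla G|^2)$, and $\eqref{H}$ holds. Moreover, for $x\in M$ and $0<r\le r'\le r_0$,
\begin{equation}\label{mv}
u(x)^2\lesssim r^{-d}\mu_0(B(x,r))\lesssim(r')^{-d}\mu_0(B(x,r')).
\end{equation}
If $d\ge3$ and $t\ge r_0^2$, then $\ell_t<r_0$ and
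\begin{equation}\label{ellb}
t^{-\frac1{d-2}}\lesssim\ell_t(x)\lesssim\big(tu(x)^2\big)^{-\frac1{d-2}} .
\end{equation}
\end{lem}

\begin{proof}
Both $uG$ and $uG^2$ lie in $H_0^1(D)$. Testing the eigenvalue equation with $uG^2$ gives
$$\mu(G^2|\nabla u|^2)+2\mu(uG\langle\nabla u,\nabla G\rangle)=\lambda_0\mu_0(G^2).$$
This yields $\EE(G)=\mu_0(|\nabla G|^2)$ and $\mu(G^2|\nabla u|^2)\le4\mu_0(|\nabla G|^2)+2\lambda_0\mu_0(G^2)$. Now \eqref{H} follows from \eqref{gap}.

If $P_s$ is the semigroup on $M$ without killing, then $u\le\e^{\lambda_0s}P_su$. Letting $s\downarrow0$, we see that $u\in H^1(M)$ is a weak subsolution of $-Lu\le\lambda_0u$ on the whole of $M$. The local maximum principle \cite[Theorem 8.17]{GT} gives $\sup_{B(x,r/2)}u^2\lesssim r^{-d}\mu_0(B(x,r))$. This implies both parts of \eqref{mv}. Finally, \eqref{ellb} follows from $r^du(x)^2\lesssim\mu_0(B(x,r))\lesssim r^d$.
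\end{proof}

The next lemma replaces intrinsic ultracontractivity.

\begin{lem}\label{L2}
Let $\nu\in\mathscr P_0$. The following hold uniformly in $t\ge2$.
\begin{enumerate}
\item[$(1)$] $\PP_t^\nu(A)\lesssim\PP^\nu(A\cap\{\tau>1\})$ for $A\in\sigma(X_r:r\le1)$.
\item[$(2)$] If $p\ge2$, $s\in(0,1]$, and $Y\ge0$ is $\sigma(X_r:s\le r\le t)$-measurable, then
$$\E_t^\nu[Y\wedge1]\lesssim s^{-\frac d{2p}}\|Y\|_{L^p(\Q)}+\e^{-\gamma t}.$$
\item[$(3)$] For each $a>0$ there is $a'>0$ such that $\Q(A)\ge a$ implies $\PP_t^\nu(A)\ge a'$ for $A\in\sigma(X_r:1\le r\le t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hk}, $\sup_x\PP^x(t<\tau)\lesssim\e^{-\lambda_0t}$. On the other hand, $\PP^\nu(t<\tau)\ge\e^{-\lambda_0t}\nu(u)/\|u\|_\infty$. The Markov property at time $1$ now gives (1).

Let $h_s:=\int p_s^D(x,\cdot)\nu(\dd x)$, so that $\mu(h_s)\le1$ and $h_s\lesssim s^{-d/2}$. By \eqref{Q}, on $\sigma(X_r:s\le r\le t)$ we have
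$$Z:=\frac{\dd\PP_t^\nu}{\dd\Q}\asymp\frac{h_s(X_s)}{u(X_s)u(X_t)} .$$
For $s=1$ this is $\gtrsim h_1(X_1)$, a positive variable whose law does not depend on $t$. This proves (3).

By \eqref{hk}, the $\Q$-law of $(X_s,X_t)$ has density $\lesssim u(x)u(y)(u(x)u(y)+\e^{-\gamma t})$ with respect to $\mu\otimes\mu$. Let $A:=\{u(X_s)u(X_t)\ge\e^{-\gamma t}\}$ and $q:=p/(p-1)\le2$. Then
$$\E_\Q[Z1_{A^c}]\lesssim\e^{-\gamma t},\qquad \E_\Q[Z^q1_A]\lesssim\|u\|_\infty^{2(2-q)}\mu(h_s^q)\lesssim s^{-d(q-1)/2}.$$
H\"older's inequality gives (2).
\end{proof}

We also need a moment bound which is linear in the variance when the variance is small. The exponential estimate in its proof is the usual one behind Bernstein's inequality; see \cite{GGW} and \cite[Section 3]{WWZ}.

\begin{lem}\label{L3}
Let $f$ be bounded with $\mu_0(f)=0$, and let $a,b>0$ satisfy
$$\mu_0(fg)^2\le a\EE(g),\qquad\mu_0(|f|g^2)\le b\EE(g)$$
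for all $g\in\mathscr D(\EE)$ with $\mu_0(g)=0$. Then for $\beta\ge2$ and $s>0$,
\begin{equation}\label{ros}
\E_\Q\bigg|\int_0^sf(X_r)\dd r\bigg|^\beta\le C_\beta\,sa\,(sa+b^2)^{\beta/2-1}.
\end{equation}
If $d\ge3$ and $A$ is a Borel set of diameter at most $r\le r_0$, this applies to $f=1_A-\mu_0(A)$ with $a=Cr^2\mu_0(A)$ and $b=Cr^2$.
\end{lem}

\begin{proof}
Let $G\in\mathscr D(\EE)$ with $\mu_0(G^2)=1$, and let $|z|\le1/(2b)$. Splitting off the mean of $G$, we get
$$z\mu_0(fG^2)-\EE(G)\le2|z|\sqrt{a\EE(G)}-\tfrac12\EE(G)\le2z^2a .$$
Write $S$ for the integral in \eqref{ros}. The Feynman--Kac formula and the spectral theorem give $\E_\Q\e^{zS}\le\e^{2z^2sa}$. For $z=\frac12(sa+b^2)^{-1/2}$ we obtain $\E_\Q[\cosh(zS)-1]\le4z^2sa$. Since $|y|^\beta\le C_\beta(\cosh y-1)$, this proves \eqref{ros}.

For the last assertion, the H\"older and Sobolev inequalities and \eqref{gap} give, when $\mu_0(g)=0$,
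$$\mu_0(1_Ag^2)\le\mu(A)^{2/d}\|ug\|^2_{L^{2d/(d-2)}(\mu)}\lesssim r^2\EE(g).$$
It remains to note that $\mu_0(fg)^2\le\mu_0(A)\mu_0(1_Ag^2)$ and $\mu_0(A)\lesssim r^2$.
\end{proof}

In the rest of this section, $p\ge2$ and $\mu_0=u^2\mu$ is any probability measure with $0\le u\in H^1(M)$ satisfying \eqref{H}. Call a pair $(\Phi,R)$ of functions on $M$ \emph{admissible} if $R$ is $1$-Lipschitz, $\Phi$ is $2$-Lipschitz, and
\begin{equation}\label{adm}
0\le R\le\Phi\wedge r_0,\qquad|\nabla\Phi^p|\le(p+1)R^{p-1}\ \text{a.e.},\qquad\mu_0(\Phi=R)\ge\tfrac12 .
\end{equation}
The following lemma refines the bound of $\W_p$ by a negative Sobolev norm \cite{Ledoux,Peyre}. Like Ledoux's proof, it uses the Hopf--Lax formula. The additional information is that the gradient of the test function is controlled by a \emph{Lipschitz} function $R$.

\begin{lem}\label{L4}
For each probability measure $\eta$ on $M$ there is an admissible pair such that
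$$\W_p(\eta,\mu_0)^p+\mu_0(R^p)\le C_p\,|(\eta-\mu_0)(\Phi^p)| .$$
\end{lem}

\begin{proof}
Let $\eta':=(\eta+\mu_0)/2$. Since $\W_p(\eta,\eta')\le2^{-1/p}\W_p(\eta,\mu_0)$, the triangle inequality gives $\W_p(\eta,\mu_0)\le C_p\W_p(\eta',\mu_0)$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, there is a continuous function $f$ such that
$$\W_p(\eta',\mu_0)^p=\eta'(f)-\mu_0(g),\qquad g(y):=\max_x\{f(x)-\rho(x,y)^p\}.$$
Define
$$F(y):=\max_x\{f(x)-4^p\rho(x,y)^p\},\qquad R(y):=\min_z\{(g-f)(z)^{1/p}+\rho(y,z)\}.$$
Then $f\le F\le g$, $F$ is Lipschitz, $R$ is $1$-Lipschitz, and $R^p\le g-f$. Also $R\le r_0$, because $g=f$ at a maximum point of $f$. Since $\eta'\ge\mu_0/2$,
\begin{equation}\label{dual}
\begin{split}
\W_p(\eta',\mu_0)^p&=(\eta'-\mu_0)(F)-\eta'(F-f)-\mu_0(g-F)\\
&\le\tfrac12(\eta-\mu_0)(F)-\tfrac12\mu_0(R^p).
\end{split}
\end{equation}

Let $x$ attain the maximum defining $F(y)$, and put $\delta:=\rho(x,y)$. If $\rho(y,z)\le\delta/2$, then
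$$g(z)\ge f(x)-(2\delta)^p=F(y)+(4\delta)^p-(2\delta)^p,\qquad f(z)\le F(y)+(2\delta)^p,$$
so that $(g-f)(z)\ge\delta^p$. Therefore $R(y)\ge\delta/2$. The function $f(x)-4^p\rho(x,\cdot)^p$ touches $F$ from below at $y$. Hence, if $F$ is differentiable at $y$,
$$|\nabla F|(y)\le p4^p\delta^{p-1}\le p8^pR(y)^{p-1}.$$

Subtract from $F$ a $\mu_0$-median, divide by $p8^p$, and call the result $\tilde F$. Put $\Phi_\pm:=(\tilde F^\pm+R^p)^{1/p}$. Then \eqref{adm} holds for $(\Phi_\pm,R)$. It shows that $(\Phi_\pm^p+\epsilon)^{1/p}$ is $2$-Lipschitz for every $\epsilon>0$, so both pairs are admissible. Since $\tilde F=\Phi_+^p-\Phi_-^p$, by \eqref{dual} one of them has the required property.
\end{proof}

We can now state the nonlinear Hardy inequality. Note the two extra powers on the left.

\begin{lem}\label{L5}
Every admissible pair satisfies $|\nabla\Phi^{1+p/2}|^2\lesssim R^p$ a.e.\ and
$$\int_M\Phi^{p+2}\big(|\nabla u|^2+u^2\big)\dd\mu\lesssim\mu_0(R^p).$$
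\end{lem}

\begin{proof}
Let $G:=\Phi^{1+p/2}$. On $\{\Phi>0\}$ we have $|\nabla G|\lesssim\Phi^{1-p/2}R^{p-1}\le R^{p/2}$, because $p\ge2$ and $\Phi\ge R$. On $\{\Phi=0\}$ the gradient vanishes a.e. Applying \eqref{H} to $G-\mu_0(G)$ gives $\operatorname{Var}_{\mu_0}(G)\lesssim\mu_0(R^p)$. Integrating over the set $\{\Phi=R\}$, we deduce
$$\mu_0(G)^2\lesssim\operatorname{Var}_{\mu_0}(G)+\mu_0(R^{p+2})\lesssim\mu_0(R^p).$$
Now apply \eqref{H} to $G$.
\end{proof}

\section{Proof of Theorem \ref{T1}: the upper bound}

The plan is as follows. By Lemma \ref{L4} we must integrate $\Phi^p$ against $\mu_t-\mu_0$, but we have no useful control on $\nabla\Phi^p$ where $u$ is small. We therefore split the measure according to the size of $\ell_t$. For each piece we cut $\Phi^p$ off below the corresponding level of $u$, and run a dyadic argument in the spirit of \cite{DSS,FG}. This argument uses only the Poincar\'e and Sobolev inequalities of the \emph{ambient} manifold. Lemma \ref{L5} pays for the cut-off. Point-dependent smallest scales are also used in \cite{LZ,WW26}.

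We treat diffusions ($\alpha=2$) and independent samples ($\alpha=0$) together.

\begin{prp}\label{P}
Let $d\ge3$, and let $\mu_0=u^2\mu$ be a probability measure with $0\le u\in H^1(M)$ satisfying $\eqref{H}$. Let $\alpha\in\{0,2\}$, $n:=d-\alpha$, $p\ge2$, $\bar p:=(p+2)/2$, and assume
\begin{equation}\label{cond}
n\bar p>2p .
\end{equation}
For $t\ge r_0^\alpha$, put $\ell(x):=\inf\{r>0:t\mu_0(B(x,r))\ge r^\alpha\}$, and assume $\ell>0$ on $M$. Then there is a subadditive functional $\cN$ on finite signed measures, with values in $[0,\infty]$, such that the following hold with constants independent of $t$ and $\sigma$.
\begin{enumerate}
\item[$(1)$] $\W_p(\eta,\mu_0)\lesssim\cN(\eta-\mu_0)$ for every probability measure $\eta$.
\item[$(2)$] Let $\xi=\eta-\sigma\mu_0$, where $\sigma\in(0,1]$ and $\eta\ge0$ is a random measure with mean $\sigma\mu_0$. Suppose that for $\beta\in\{p,\bar p\}$ and all Borel sets $A$ of diameter at most $r\le r_0$,
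\begin{equation}\label{mom}
\E|\xi(A)|^\beta\lesssim\sigma\mu_0(A)\Big(\frac{r^\alpha}t\Big)^{\beta/2}\Big(\frac{r^\alpha}t+\mu_0(A)\Big)^{\beta/2-1}.
\end{equation}
Then $\E[\cN(\xi)^p]\lesssim\sigma\mu_0(\ell^p)$.
\end{enumerate}
If $u=\phi_0$ and $\partial D$ is smooth, then $\eqref{cond}$ may be replaced by $n>2$.
\end{prp}

Condition \eqref{cond} holds for all $p\ge2$ when $n\ge4$, and for $p<6$ when $n=3$.

\begin{proof}
(a) \emph{Notation.} Let $\av f_B:=\mu(B)^{-1}\int_Bf\,\dd\mu$. For balls $B\subset M$ of radius $r\le2r_0$ we have $\mu(B)\asymp r^d$ and the Poincar\'e inequality
\begin{equation}\label{P1}
\av{|f-\av f_B|}_B\lesssim r\av{|\nabla f|}_B .
\end{equation}
The Sobolev--Poincar\'e inequality also holds on these balls; see \cite{HK}. It implies that if $H\in H^1(M)$ vanishes on a subset of $B$ of measure $\vartheta\mu(B)$, then
\begin{equation}\label{P2}
\vartheta^{\frac{d-2}d}\av{H^2}_B\le\Big(\vartheta\av{|H|^{\frac{2d}{d-2}}}_B\Big)^{\frac{d-2}d}\lesssim r^2\av{|\nabla H|^2}_B .
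\end{equation}

Put $r_j:=2^{-j}r_0$. Using dyadic cubes in finitely many charts, choose nested finite Borel partitions $\cQ_0=\{M\},\cQ_1,\dots$ of $M$ with two properties: each $Q\in\cQ_j$ has diameter at most $r_j$, and each ball of radius $r_j$ meets a bounded number of sets in $\cQ_j$. For $Q\in\cQ_j$, pick $x_Q\in Q$ and let $B_Q:=B(x_Q,2r_j)$. Let $B_Q^*$ be the ball attached to the parent of $Q$, with $B_Q^*:=M$ for $j=0$. Then $B_Q\subset B_Q^*$, and for each $j$ the balls $B_Q^*$, $Q\in\cQ_j$, have bounded overlap.

The sets $A_k:=\{r_{k+1}\le\ell<r_k\}$, $k\ge0$, partition $M$. Call $Q\in\cQ_k$ a \emph{$k$-cell} if it meets $A_k$. For such $Q$, the definition of $\ell$ gives $t\mu_0(B_Q)\ge r_{k+1}^\alpha$. It also gives $t\mu_0(Q\cap A_k)\lesssim r_k^\alpha$, since $Q\cap A_k$ is covered by boundedly many balls of radius $r_k/4$ centred in $A_k$. Put
$$c_k^2:=\frac\kappa{t\,r_k^n},$$
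where $\kappa>0$ is a small constant. Then every $k$-cell satisfies
\begin{equation}\label{cell}
\av{u^2}_{B_Q}\ge128c_k^2,\qquad\mu_0(Q\cap A_k)\lesssim c_k^2r_k^d .
\end{equation}
Call a $k$-cell $Q$ \emph{full} if $\mu(B_Q\cap\{u\ge4c_k\})\ge\mu(B_Q)/2$. Let $A_k'$ be the part of $A_k$ lying in full $k$-cells. For $j\le k$ and $Q\in\cQ_j$, define
$$A_{k,Q}:=\begin{cases}Q\cap A_k,&j=k,\\ Q\cap A_k',&j<k,\end{cases}\qquad v_{k,Q}:=c_k^2r_j^d,\qquad w_{k,Q}:=\frac{\mu_0(A_{k,Q})}{v_{k,Q}}+2^{-(k-j)n}.$$
By \eqref{cell}, $w_{k,Q}\lesssim1$.

Now fix an admissible pair and put $\Lambda:=\mu_0(R^p)$. By Lemma \ref{L5}, the measure
$$\dd\mathfrak m:=\big\{R^pu^2+\Phi^{p+2}(|\nabla u|^2+u^2)\big\}\dd\mu$$
has mass $\lesssim\Lambda$. Set
$$\omega_k:=\min\Big\{\frac u{c_k},\frac{c_k}u\Big\}^{4/d},\qquad e_{k,Q}:=\frac1{v_{k,Q}}\int_{B_Q^*}\omega_k\,\dd\mathfrak m .$$
Since $(c_k)$ is a geometric sequence, $\sum_k\omega_k\lesssim1$. Hence, uniformly in $i\ge0$,
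\begin{equation}\label{budget}
\sum_{k\ge i}\ \sum_{Q\in\cQ_{k-i}}v_{k,Q}\,e_{k,Q}\lesssim\Lambda .
\end{equation}
Moreover, $\omega_ku^2\gtrsim c_k^2$ on $\{u\ge c_k/2\}$, so
\begin{equation}\label{e}
\av{(R^p+\Phi^{p+2})1_{\{u\ge c_k/2\}}}_{B_Q^*}+c_k^{-2}\av{\Phi^{p+2}\omega_k|\nabla u|^2}_{B_Q^*}\lesssim e_{k,Q}.
\end{equation}
Finally, for $Q\in\cQ_j$ let
$$T_{k,Q}:=\sum_{\beta\in\{p,\bar p\}}r_j^{p/\beta}\,e_{k,Q}^{1-1/\beta}\,w_{k,Q}^{1/\beta-1/2}.$$
In steps (b) and (c) we fix $k$, write $c=c_k$, $\omega=\omega_k$, and drop the indices of $e$ and $w$. We use the cut-off
$$\chi:=(u/c-1)^+\wedge1,\qquad f:=\chi\Phi^p .$$

(b) \emph{The smallest scale.} Let $Q$ be a $k$-cell, $B:=B_Q$ and $r:=r_k$. Put $f_Q:=\av f_B$ if $Q$ is full, and $f_Q:=0$ otherwise. We claim that
\begin{equation}\label{leaf}
|\Phi^p(x)-f_Q|\lesssim r^p+T_{k,Q},\qquad x\in Q .
\end{equation}
Let $\delta:=r^2c^{-2}\av{\omega|\nabla u|^2}_B$. By \eqref{e}, $\delta\inf_B\Phi^{p+2}\lesssim r^2e$. Since $\Phi$ is $2$-Lipschitz,
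\begin{equation}\label{leaf2}
(1\wedge\delta)\sup_B\Phi^p\lesssim r^p+\delta^{\frac p{p+2}}\inf_B\Phi^p\lesssim r^p+(r^2e)^{\frac p{p+2}}\lesssim r^p+T_{k,Q}.
\end{equation}

Suppose that $Q$ is not full. Then $H:=\big((u/c)^{\frac{d-2}d}-4^{\frac{d-2}d}\big)^+$ vanishes on at least half of $B$, and $|\nabla H|^2\lesssim c^{-2}\omega|\nabla u|^2$. By \eqref{cell},
$$\av{H^{\frac{2d}{d-2}}}_B\gtrsim\av{(u/c)^21_{\{u\ge8c\}}}_B\ge64 .$$
So \eqref{P2} gives $\delta\gtrsim1$, and \eqref{leaf} follows from \eqref{leaf2}.

Suppose that $Q$ is full. Applying \eqref{P2} to $(4-u/c)^+\wedge2$ gives $\av{1-\chi}_B\lesssim1\wedge\delta$. Also $\inf_BR^p\lesssim e$ by \eqref{e}. As $R$ is $1$-Lipschitz, \eqref{adm} yields
$$\operatorname{osc}_B\Phi^p\lesssim r\big(\inf_BR+r\big)^{p-1}\lesssim r^p+re^{1-1/p}.$$
Since $|\Phi^p(x)-f_Q|\le\operatorname{osc}_B\Phi^p+\av{1-\chi}_B\sup_B\Phi^p$, we again obtain \eqref{leaf}.

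(c) \emph{The larger scales.} Let $1\le j\le k$, and let $Q\in\cQ_j$ meet $A_k'$. We claim that
\begin{equation}\label{step}
|\av f_{B_Q}-\av f_{B_Q^*}|\lesssim T_{k,Q},\qquad\text{and also}\qquad\av f_M\lesssim T_{k,M}.
\end{equation}
The second bound follows from \eqref{e}, since $\av f_M\le\av{\Phi^{p+2}1_{\{u>c\}}}_M^{p/(p+2)}$.

For the first, write $B:=B_Q^*$, $r:=r_j$ and $Z:=\{c<u<2c\}$. By \eqref{P1}, H\"older's inequality and \eqref{e},
\begin{equation}\label{step2}
\begin{split}
|\av f_{B_Q}-\av f_B|&\lesssim r\av{\chi R^{p-1}}_B+r\av{\Phi^p|\nabla\chi|}_B\\
&\lesssim re^{1-1/p}+re^{1/2}\av{\Phi^{p+2}1_Z}_B^{\frac{p-2}{2(p+2)}}.
\end{split}
\end{equation}
Let $K\ge1$ be the number of full $k$-cells contained in $Q$, and let $i:=k-j$. Their balls lie in $B$ and have bounded overlap. So the relative measure $\vartheta$ of $\{u\ge4c\}$ in $B$ satisfies $\vartheta\gtrsim K2^{-id}$. By \eqref{cell} and $n\ge d-2$,
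$$w\lesssim K2^{-id}+2^{-i(d-2)}\lesssim\vartheta^{\frac{d-2}d}.$$
Fix a Lipschitz function $\zeta$ on $\R$ which equals $1$ on $[1,2]$ and vanishes outside $(\frac12,4)$. The function $H:=\zeta(u/c)\Phi^{1+p/2}$ vanishes on $\{u\ge4c\}$. By Lemma \ref{L5} and \eqref{e}, $\av{|\nabla H|^2}_B\lesssim e$. Hence \eqref{P2} gives
$$\av{\Phi^{p+2}1_Z}_B\le\av{H^2}_B\lesssim r^2e/w .$$
The last term of \eqref{step2} is therefore
$$\lesssim r^{\frac{2p}{p+2}}\,e^{\frac p{p+2}}\,w^{-\frac{p-2}{2(p+2)}}=r^{p/\bar p}\,e^{1-1/\bar p}\,w^{1/\bar p-1/2},$$
which proves \eqref{step}.

(d) \emph{Proof of $(1)$.} For a finite signed measure $\xi$, telescoping gives
\begin{align*}
\int_{A_k}\Phi^p\,\dd\xi={}&\sum_{k\text{-cells }Q}\int_{Q\cap A_k}(\Phi^p-f_Q)\,\dd\xi\\
&+\sum_{j=1}^k\sum_{Q\in\cQ_j}\xi(Q\cap A_k')\big(\av f_{B_Q}-\av f_{B_Q^*}\big)+\xi(A_k')\av f_M .
\end{align*}
For $Q\in\cQ_j$, put $z_{k,Q}:=|\xi|(A_{k,Q})$ if $j=k$, and $z_{k,Q}:=|\xi(A_{k,Q})|$ if $j<k$. Define
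$$Y_{i,\beta}(\xi):=\bigg(\sum_{k\ge i}\ \sum_{Q\in\cQ_{k-i}}r_{k-i}^p\,v_{k,Q}^{1-\beta}\,w_{k,Q}^{1-\beta/2}\,z_{k,Q}^\beta\bigg)^{1/\beta}.$$
These quantities are subadditive in $\xi$ and do not depend on $(\Phi,R)$. We sum over $k$, use \eqref{leaf} and \eqref{step}, and then apply H\"older's inequality and \eqref{budget} for each fixed $i=k-j$:
\begin{align*}
|\xi(\Phi^p)|&\lesssim|\xi|(\ell^p)+\sum_{i\ge0}\sum_{k\ge i}\ \sum_{Q\in\cQ_{k-i}}z_{k,Q}T_{k,Q}\\
&\lesssim|\xi|(\ell^p)+\sum_{\beta\in\{p,\bar p\}}\Lambda^{1-1/\beta}\sum_{i\ge0}Y_{i,\beta}(\xi).
\end{align*}
By Lemma \ref{L4} and Young's inequality, assertion (1) holds with
$$\cN(\xi):=\big(|\xi|(\ell^p)\big)^{1/p}+\sum_{\beta\in\{p,\bar p\}}\Big(\sum_{i\ge0}Y_{i,\beta}(\xi)\Big)^{\beta/p}.$$
This functional is subadditive because $\bar p\le p$.

(e) \emph{Proof of $(2)$.} Clearly $\E|\xi|(\ell^p)\le2\sigma\mu_0(\ell^p)$. Let $Q\in\cQ_j$, $i=k-j$ and $A=A_{k,Q}$. Then
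$$\frac{r_j^\alpha}t\asymp2^{-in}v_{k,Q},\qquad\frac{r_j^\alpha}t+\mu_0(A)\asymp v_{k,Q}w_{k,Q}.$$
So \eqref{mom} gives
$$\E z_{k,Q}^\beta\lesssim\sigma\mu_0(A)\,2^{-in\beta/2}\,v_{k,Q}^{\beta-1}\,w_{k,Q}^{\beta/2-1}.$$
For $i=0$ we have also used $|\xi|(A)\le|\xi(A)|+2\sigma\mu_0(A)$ and $\mu_0(A)\lesssim v_{k,Q}$. Summing, we get
$$\E Y_{i,\beta}(\xi)^\beta\lesssim\sigma2^{i(p-n\beta/2)}\sum_kr_k^p\mu_0(A_k)\lesssim\sigma2^{i(p-n\beta/2)}\mu_0(\ell^p).$$
By \eqref{cond}, $p-n\beta/2<0$ for both values of $\beta$. Minkowski's inequality now proves (2).

(f) \emph{Smooth boundary.} We may assume $p>2$. Let $q:=p/(p-1)$, and let $\rho_\partial$ be the distance to $\partial D$, with $\rho_\partial:=1$ if $D=M$. Here $\nabla u$ is bounded and $u\asymp\rho_\partial$ in $D$, by Hopf's lemma. The one-dimensional Hardy inequality along the normals, together with the Poincar\'e inequality in a smooth interior subdomain, gives
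$$\min_{b\in\R}\int_D|\Phi^p-b|^q\rho_\partial^{2-q}\dd\mu\lesssim\int_D|\nabla\Phi^p|^q\rho_\partial^2\,\dd\mu\lesssim\Lambda .$$
Integrating over $\{\Phi=R\}$ shows that the minimizer satisfies $|b|^q\lesssim\Lambda$. We may therefore add $\Phi^{pq}u^{2-q}\mu$ to $\mathfrak m$ without losing \eqref{budget}. With this change, in step (c),
$$\av{\Phi^p|\nabla\chi|}_B\lesssim\av{\Phi^{pq}c^{-q}1_Z}_B^{1/q}\lesssim e^{1/q},\qquad\av f_M\le\av{\Phi^{pq}1_{\{u>c\}}}_M^{1/q}\lesssim e_{k,M}^{1/q}.$$
So \eqref{step} holds with only the term $\beta=p$, and the terms $Y_{i,\bar p}$ with $i\ge1$ can be omitted from $\cN$. Step (e) then requires only $n>2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
By \eqref{ellb}, $\|\ell_t\|_{L^p(\mu_0)}\asymp t^{-1/(d-2)}$ for $1\le p\le d-2$. Since $\W_p$ increases with $p$, we may assume $p\ge2$. For an interval $I\subset[0,t]$, let
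\begin{equation}\label{xi}
\xi_I:=\frac1t\int_I(\delta_{X_r}-\mu_0)\,\dd r .
\end{equation}
By Lemma \ref{L3}, under $\Q$ this measure satisfies \eqref{mom} with $\alpha=2$ and $\sigma=|I|/t$. If $I$ has left endpoint $s\in(0,1]$, Proposition \ref{P} and Lemma \ref{L2}(2) give
\begin{equation}\label{block}
\E_t^\nu[\cN(\xi_I)\wedge1]\lesssim\Big(\frac{|I|}{t\,s^{d/2}}\Big)^{1/p}\|\ell_t\|_{L^p(\mu_0)}+\e^{-\gamma t}.
\end{equation}
Choose an integer $J\ge1$ with $s_0:=2^{-J}\asymp t^{-2/(d-2)}$, and consider the probability measure
$$\tilde\mu_t:=\frac1t\int_{s_0}^{2s_0}\delta_{X_r}\dd r+\frac1t\int_{s_0}^t\delta_{X_r}\dd r .$$
Matching $X_r$ with $X_{r+s_0}$ for $r\le s_0$ and using Lemma \ref{L2}(1), we get
\begin{equation}\label{start}
\E_t^\nu[\W_p(\mu_t,\tilde\mu_t)]\lesssim\E^\nu\Big[\sup_{r\le2s_0}\rho(X_0,X_r)\Big]\lesssim\sqrt{s_0}\lesssim\|\ell_t\|_{L^p(\mu_0)}.
\end{equation}
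Next,
$$\tilde\mu_t-\mu_0=\xi_{[s_0,2s_0]}+\sum_{j=1}^J\xi_{[2^{-j},2^{1-j}]}+\xi_{[1,t]}.$$
Since $\W_p\le r_0$ and $\cN\wedge1$ is subadditive, \eqref{block} yields
$$\E_t^\nu[\W_p(\tilde\mu_t,\mu_0)]\lesssim\bigg(1+\sum_{j=1}^J\Big(\frac{2^{j(d-2)/2}}t\Big)^{1/p}\bigg)\|\ell_t\|_{L^p(\mu_0)}+J\e^{-\gamma t}\lesssim\|\ell_t\|_{L^p(\mu_0)}.$$
Together with \eqref{start}, this is the upper bound.
\end{proof}

\section{Proof of Theorem \ref{T1}: the lower bound}

Since $\W_p(\mu_t,\mu_0)\ge\|\rho_t\|_{L^p(\mu_0)}$, the following proposition completes the proof of Theorem \ref{T1}.

\begin{prp}\label{PL}
Let $d\ge3$, $p\in[1,\infty)$ and $\nu\in\mathscr P_0$. There is $c>0$ such that for all large $t$,
$$\PP_t^\nu\big(\|\rho_t\|_{L^p(\mu_0)}\ge c\|\ell_t\|_{L^p(\mu_0)}\big)\ge\tfrac12 .$$
\end{prp}

\begin{proof}
Consider the probability measure $\pi_t:=\ell_t^p\mu_0/\mu_0(\ell_t^p)$. For $\epsilon\in(0,\frac14]$ and a compact time interval $I$, put
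$$Y_I:=\pi_t\Big(\Big\{x:\min_{s\in I}\rho(x,X_s)<\epsilon\ell_t(x)\Big\}\Big).$$
If $Y_{[0,1]}\le\frac14$ and $Y_{[1,t]}\le\frac14$, then $\mu_0(\rho_t^p)\ge\frac12\epsilon^p\mu_0(\ell_t^p)$. It suffices to show that, for a small fixed $\epsilon$ and large $t$, each of these two conditions fails with $\PP_t^\nu$-probability at most $\frac14$.

(a) \emph{The interval $[1,t]$.} The Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} and Doob's inequality give, for Lipschitz $g$,
$$\E_\Q\Big[\sup_{s\le t}g(X_s)^2\Big]\lesssim\mu_0(g^2)+t\mu_0(|\nabla g|^2).$$
Take $r:=\epsilon\ell_t(x)$ and $g:=(2-\rho(x,\cdot)/r)^+\wedge1$. By \eqref{mv} and the definition of $\ell_t$,
$$\Q(\rho_t(x)<r)\lesssim\frac t{r^2}\mu_0(B(x,2r))\lesssim\frac{t\epsilon^d}{r^2}\mu_0\big(B(x,\ell_t(x)/2)\big)\le\epsilon^{d-2}.$$
Hence $\E_\Q[Y_{[1,t]}^2]\le\E_\Q[Y_{[1,t]}]\lesssim\epsilon^{d-2}$. Lemma \ref{L2}(2) gives $\E_t^\nu[Y_{[1,t]}]\lesssim\epsilon^{(d-2)/2}+\e^{-\gamma t}$, and Markov's inequality applies.

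(b) \emph{The interval $[0,1]$.} By \eqref{ellb}, for each compact $K\subset D$ there is a constant $C_K$, independent of $t$, such that $\pi_t\le C_K\mu$ on $K$. Let $U_a$ be the $a$-neighbourhood of $\{X_s:s\le1\}$. On $\{\tau>1\}$ this piece of path is a compact subset of $D$, and it has zero volume almost surely. By Lemma \ref{L2}(1), we can choose first $K$ and then $a>0$, independently of $t$, such that
$$\PP_t^\nu\Big(U_a\subset K,\ \mu(U_a)\le\frac1{4C_K}\Big)\ge\frac34 .$$
If $\epsilon r_0\le a$, then on this event $Y_{[0,1]}\le\pi_t(U_a)\le\frac14$.
\end{proof}

\section{Proof of Corollary \ref{C1}}

\begin{proof}[Proof of $(1)$]
If the integral is finite, \eqref{ellb} gives $\|\ell_t\|_{L^p(\mu_0)}\asymp t^{-1/(d-2)}$. This is always the case when $p\le d-2$, because $u$ is bounded, and Theorem \ref{T1} applies to all such $p$.

Conversely, fix $x\in D$. Then $\ell_t(x)\to0$ and
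$$\ell_t(x)^2\le t\mu_0(B(x,2\ell_t(x)))\lesssim t\ell_t(x)^d\sup_{B(x,2\ell_t(x))}u^2 .$$
Since $u$ is continuous at $x$, we get $\liminf_{t\to\infty}t^{1/(d-2)}\ell_t(x)\gtrsim u(x)^{-2/(d-2)}$. If the integral diverges, Fatou's lemma and Proposition \ref{PL} give $t^{1/(d-2)}\varepsilon_p(t)\to\infty$.
\end{proof}

\begin{proof}[Proof of $(2)$]
The upper bound follows from (1), the inequality $\W_p\lesssim\W_{d-2}^{(d-2)/p}$, and Jensen's inequality.

In the cusp, let $\Psi(s):=\mu_0(\{x_1<s\})$. We first show that for small $s$,
\begin{equation}\label{cusp}
\e^{-C/s}\lesssim\Psi(s)\lesssim\e^{-c/s}.
\end{equation}
For the lower bound, apply Harnack's inequality along the axis from $x_1=1/2$ to $x_1=s/2$. The chain consists of $O(1/s)$ balls with radii comparable to $x_1^2$. For the upper bound, use $u(x)\lesssim\PP^x(\tau>s^3)$. If $x_1<s$ and $\tau>s^3$, then up to time $s^3$ either the first coordinate moves by $s$, or the second stays in $(-4s^2,4s^2)$. Both events have probability $\lesssim\e^{-c/s}$.

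By the lower bound in \eqref{cusp}, $\Psi(\frac1k)\le\e^{2C}\Psi(\frac1{k+1})$ for infinitely many integers $k$. For these $k$, put
$$r:=\frac1k-\frac1{k+1},\qquad t:=\frac{\kappa r^2}{\Psi(1/k)},$$
with a small constant $\kappa>0$. If $x\in D$ and $x_1<\frac1{k+1}$, then \eqref{mv} gives $t\mu_0(B(x,r'))<(r')^2$ for all $r'\le r$. Thus $\ell_t(x)\ge r$, and
$$\mu_0(\ell_t^p)\ge r^p\Psi\Big(\frac1{k+1}\Big)\gtrsim\frac{r^{p+2}}t .$$
By the upper bound in \eqref{cusp}, $t\to\infty$ and $r\gtrsim(\log t)^{-2}$. Now apply Proposition \ref{PL}.
\end{proof}

\begin{proof}[Proof of $(3)$]
Since $u\asymp\rho_\partial$ in $D$, we have $\mu_0(B(x,r))\asymp r^d(\rho_\partial(x)+r)^2$ for $x\in D$ and $r\le r_0$. Therefore
$$\ell_t(x)\asymp\min\big\{t^{-\frac1d},\ (t\rho_\partial(x)^2)^{-\frac1{d-2}}\big\},\qquad x\in D,$$
and
$$\mu_0(\ell_t^p)\asymp t^{-\frac{p+3}d}+t^{-\frac p{d-2}}\int_{t^{-1/d}}^1s^{2-\frac{2p}{d-2}}\,\dd s .$$
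The exponent in the integral equals $-1$ exactly when $p=p_*$. Evaluating the integral and applying Theorem \ref{T1} gives the three rates.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
For $d\ge5$ this is contained in Corollary \ref{C1}(1). Let $d\le4$, and put $\theta_t:=t^{-1}$ if $d\le3$ and $\theta_t:=t^{-1}\log t$ if $d=4$.

(a) \emph{Upper bound.} We use heat regularization, as in \cite{WZ,W23}. Let $\psi_m:=\phi_m/u$ and $\gamma_m:=\lambda_m-\lambda_0$. By domain monotonicity, Weyl's law on $M$ and the spectral gap, $\gamma_m\gtrsim m^{2/d}$. If a probability measure $\eta$ has a density in $L^2(\mu_0)$, then Lemma \ref{L4} with $p=2$ and the bound $\EE(\Phi^2)\le9\mu_0(R^2)$ give
$$\W_2(\eta,\mu_0)^2\lesssim\sum_{m\ge1}\frac{\eta(\psi_m)^2}{\gamma_m}.$$
Let $\bar\mu:=(t-1)^{-1}\int_1^t\delta_{X_s}\dd s$. It has compact support in $D$, so $\bar\mu P_{1/t}^0$ has a density in $L^2(\mu_0)$. By stationarity, $\E_\Q[\bar\mu(\psi_m)^2]\le2/((t-1)\gamma_m)$. Hence
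$$\E_\Q\big[\W_2(\bar\mu P_{1/t}^0,\mu_0)^2\big]\lesssim\frac1t\sum_{m\ge1}\frac{\e^{-2\gamma_m/t}}{\gamma_m^2}\lesssim\theta_t .$$
By \eqref{Q} and the boundedness of $u$,
$$\E_\Q\big[\W_2(\bar\mu,\bar\mu P_{1/t}^0)^2\big]\le\E_\Q[\rho(X_0,X_{1/t})^2]\lesssim t^{-1}.$$
Lemma \ref{L2}(2) now gives $\E_t^\nu[\W_2(\bar\mu,\mu_0)]\lesssim\sqrt{\theta_t}$. Finally, $\W_2(\mu_t,\bar\mu)\le r_0t^{-1/2}$.

(b) \emph{Lower bound.} Choose a coordinate chart in $D$ whose image contains $[0,2\pi]^d$, and a nonzero $\varphi\in C_c^\infty((0,2\pi)^d)$. For $k\in\{1,2,\dots\}^d$ with $|k|\le t^{1/8}$, let
$$f_k(x):=|k|^{-1}\varphi(x)\cos(k\cdot x).$$
Parseval's identity gives $\EE(\sum_ka_kf_k)\lesssim\sum_ka_k^2$. All the $f_k$ vanish on a fixed set of positive $\mu_0$-measure, so $\operatorname{Var}_{\mu_0}(f_k)\asymp\mu_0(f_k^2)\asymp|k|^{-2}$.

Let $\xi:=\xi_{[1,t]}$ be as in \eqref{xi}. By the spectral theorem and Jensen's inequality,
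$$\operatorname{Cov}_\Q\big(f_k(X_0),f_k(X_s)\big)\ge\operatorname{Var}_{\mu_0}(f_k)\exp\Big(-\frac{s\EE(f_k)}{\operatorname{Var}_{\mu_0}(f_k)}\Big).$$
Hence $\E_\Q[\xi(f_k)^2]\gtrsim t^{-1}|k|^{-4}$. On the other hand, one integration by parts and \eqref{gap} give
$$|\mu_0(f_kg)|\lesssim|k|^{-2}\|ug\|_{H^1(M)}\lesssim|k|^{-2}\sqrt{\EE(g)}\qquad\text{if }\mu_0(g)=0 .$$
So Lemma \ref{L3} applies to $f_k-\mu_0(f_k)$ with $a\lesssim|k|^{-4}$ and $b\lesssim1$. As $|k|^4\le t$, it gives $\E_\Q[\xi(f_k)^4]\lesssim t^{-2}|k|^{-8}$.

Thus $S:=\sum_k\xi(f_k)^2$ satisfies $\E_\Q S\asymp\|S\|_{L^2(\Q)}\asymp\theta_t$. By the Paley--Zygmund and Markov inequalities and Lemma \ref{L2}(3), there is $c>0$ such that
\begin{equation}\label{PZ}
\PP_t^\nu\big(c\theta_t\le S\le c^{-1}\theta_t\big)\ge c\qquad\text{for large }t .
\end{equation}
Let $F:=\sum_k\xi(f_k)f_k$. Then $\xi(F)=S$ and $\mu_0(|\nabla F|^2)\lesssim S$. On the event in \eqref{PZ}, $\|F\|_{C^2}\lesssim t^{3/8}\sqrt S\to0$. Taylor's formula along an optimal coupling gives, on this event and for large $t$,
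$$\frac S2\le S-\frac{2\|F\|_\infty}t\le(\mu_t-\mu_0)(F)\lesssim\sqrt S\,\W_2(\mu_t,\mu_0)+\W_2(\mu_t,\mu_0)^2 .$$
Hence $\W_2(\mu_t,\mu_0)\gtrsim\sqrt{\theta_t}$ with probability at least $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{P} with $\alpha=0$, $t=N$, $\sigma=1$ and $\xi=\hat\mu_N-\mu_0$. Here $\ell>0$ because $\mu_0$ has no atoms. Condition \eqref{mom} follows from Rosenthal's inequality
$$\E|\xi(A)|^\beta\lesssim N^{1-\beta}\mu_0(A)+(\mu_0(A)/N)^{\beta/2}.$$
This gives the upper bound.

For the lower bound, note that $\mu_0(B(x,\ell(x)/2))<1/N$. So this ball contains no sample point with probability at least $(1-1/N)^N\ge1/4$. Integrating over $x$, we obtain $\E[\W_p(\hat\mu_N,\mu_0)^p]\ge2^{-p-2}\mu_0(\ell^p)$.
\end{proof}

\end{document}
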